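# Spanning Sets for Generalizing Experimental Results: A Necessary and Sufficient Criterion for Covariate Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether an experiment can be generalized depends on which covariates are measured in the target population. Egami and Hartman showed that it suffices to measure a set that separates the variables driving selection from those driving effect heterogeneity. We replace this sufficient condition with a necessary and sufficient one. In a Markov random field, call a set *spanning* if the minimum cut between it and the sampling variables does not grow when the heterogeneity variables are added to it. For every effect function, a spanning set identifies the population average treatment effect at generic covariate distributions, and any other set generically fails to do so. The result covers Gaussian fields, and nonparametric fields that mix continuous variables with categorical variables whose numbers of levels are powers of one integer. For categorical covariates we also give exact criteria when the sampling set is unknown, and when it is unmeasured even in the experiment. Two counterexamples show that the restrictions on variable types are needed.

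## 1 Introduction

Randomized experiments identify causal effects for their participants, while policy decisions usually concern a broader population. To move from one to the other, researchers adjust for covariates measured in both. Population data tend to record far fewer covariates than experiments do, so some of the variables that drive selection are often unavailable for adjustment.

Egami and Hartman (2021) address this problem with *separating sets*. Their Theorems 1 and 2 consider covariates that make the sampling variables conditionally independent, within the experiment, of the heterogeneity variables or of the outcome. Measuring these covariates in the population identifies the population average treatment effect (PATE). Their algorithm searches a Markov random field for such a set and reports an infeasible solution when there is none. This leaves open whether the PATE can be identified in that case. It also requires the sampling set to be known and measured in the experiment.

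In this paper, we determine which covariate sets identify the PATE. Section 3 defines *spanning sets* through two minimum cuts. Every separating set is spanning, but a spanning set need not block any path between the sampling and heterogeneity variables. In Section 4, Theorem 1 shows that spanning is necessary and sufficient for generic identification. Theorems 2 and 3 remove, in turn, the two requirements on the sampling set. For example, suppose selection depends on at most $s$ unknown covariates in a sufficiently connected graph of binary variables. Then any $s+1$ covariates generically suffice. Section 5 shows where the criterion stops being valid.

Our work relates to two lines of research. The first concerns identification when selection variables are missing. Diagram-based criteria seek formulas valid for every distribution compatible with a graph (Bareinboim, Tian and Pearl, 2014; Correa, Tian and Bareinboim, 2019). Proxy methods instead assume completeness or the existence of a bridge function (D'Haultfœuille, 2010; Miao, Geng and Tchetgen Tchetgen, 2018; Su et al., 2024). The closest result is that of Li, Miao and Tchetgen Tchetgen (2023), who characterize identification of a mean at a given distribution by a null-space condition. We start from that condition and determine which graphs and covariate sets satisfy it. When identification fails, sensitivity analysis remains available (Nguyen et al., 2017; Asiaee, Pal and Huling, 2026).

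The second line connects ranks to cuts. Sullivant, Talaska and Draisma (2010) computed generic ranks of covariance submatrices in Gaussian graphical models, and Kumor, Chen and Bareinboim (2019) used flows for identification in linear models. Cui et al. (2016) proved a rank formula for tensor networks by copying digits along paths, a construction that we borrow. Andrews (2017) showed that completeness is generic for continuous variables. A graph restricts the distribution, however, and completeness can fail at every distribution in a model where our criterion holds.

## 2 A Motivating Example

Egami and Hartman study the Youth Opportunities Program in Uganda (Blattman, Fiala and Martinez, 2014). The experiment records about 40 covariates, of which eight appear in the population survey. They add measures of social connections and business advice, both absent from the survey, to the sampling set. For five of 17 outcomes, their algorithm is then infeasible in at least 5% of bootstrap samples.

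This raises three questions. Could other population covariates stand in for the missing ones? What if the list of sampling variables is uncertain? What if selection depends on a trait, such as initiative, that neither study measures? Theorems 1–3 take up these questions in order. We use the program only as motivation and do not reanalyze its data.

## 3 Spanning Sets For Generalization

### 3.1 The Setup

Let $X=(X_v)_{v\in V}$ be the pre-treatment covariates, $T$ a binary treatment, and $Y(1),Y(0)$ integrable potential outcomes. Write $P$ and $Q$ for the laws of $(X,Y(1),Y(0))$ in the experiment and in the target population. Expectations are under $P$ unless marked. The PATE is
$$\tau=\mathbb E_Q[Y(1)-Y(0)].$$
The population data reveal only the law of $X_W$, for some $W\subseteq V$.

**Assumption 1 (Randomization).** In the experiment, $T$ is independent of $(X,Y(1),Y(0))$, with $\Pr(T=1)=e\in(0,1)$. We observe $Y=Y(T)$.

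**Assumption 2 (Sampling Set).** For a set $A\subseteq V$, we have $dQ/dP=r(X_A)$. The weight $r$ is *admissible*: it has mean one, is bounded, and is bounded away from zero. It is otherwise unrestricted.

This is Egami and Hartman's definition of a sampling set, together with overlap. When $X$ is measured in the experiment, we learn the effect function
$$\eta(X)=\mathbb E[Y(1)-Y(0)\mid X],$$
and $\tau=\mathbb E[r\eta]$. The *heterogeneity set* $H$ consists of the coordinates on which $\eta$ depends. That is, $h\in H$ if $\eta$ differs at two points that differ only in coordinate $h$.

We say that $W$ *identifies the PATE* if any two admissible weights that induce the same law of $X_W$ give the same $\tau$. The following is a version of Theorem 1 and Corollary 1 of Li, Miao and Tchetgen Tchetgen (2023).

**Result 1 (Identification at a Given Distribution).** $W$ identifies the PATE if and only if, for all bounded $g(X_A)$,
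$$\mathbb E[g\mid X_W]=0\quad\Longrightarrow\quad \mathbb E[g\eta]=0. \tag{1}$$
If (1) fails, identification fails whatever the true weight is. If an integrable *bridge* $\psi(X_W)$ satisfies $\mathbb E[\eta-\psi\mid X_A]=0$, then (1) holds and $\tau=\mathbb E_Q[\psi(X_W)]$.

Indeed, the difference of two indistinguishable weights is such a $g$. Conversely, $r+\epsilon g$ is admissible for small $\epsilon$ and indistinguishable from $r$. The last claim follows from $\mathbb E[r(\eta-\psi)]=0$.

Under either theorem of Egami and Hartman, $\psi=\mathbb E[\eta\mid X_W]$ is a bridge.

### 3.2 Markov Random Fields

Let $G$ be an undirected graph on $V$. We consider two models for the law of $X$ in the experiment.

**Model 1 (Nonparametric).** Each $X_v$ is either categorical with $k_v\ge2$ levels or takes values in $[0,1]$. With respect to the product $\mu$ of uniform measures, $X$ has density
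$$p_\theta(x)\propto\exp\Big\{\sum_{F\in\mathcal F}\theta_F(x_F)\Big\}.$$
Here $\mathcal F$ is a fixed family of cliques containing all vertices and edges, and the $\theta_F$ are arbitrary continuous functions. The effect function is continuous.

**Model 2 (Gaussian).** $X$ is normal, with arbitrary mean and with a precision matrix whose off-diagonal entries vanish outside the edges of $G$. The effect function is continuous and has polynomial growth.

Model 1 includes both the pairwise model and the model with all cliques. We impose the following condition on it, except in Section 5.

**Assumption 3 (Common Base).** All the numbers $k_v$ are powers of one integer $k\geq2$.

This holds if all categorical variables are binary, or if all have equally many levels. If there are none, take $k=2$.

In Model 2, and in Model 1 with only categorical variables, *generic* means outside a Lebesgue null set of parameters. Otherwise it means on a countable intersection of dense open sets of $\theta$, in the supremum norm.

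### 3.3 Definition of Spanning Sets

Give each vertex a *capacity* $c_v$:

- A Gaussian variable has $c_v=1$.
- A categorical variable has $c_v=\log_k k_v$.
- A continuous variable in Model 1 has $c_v=M$ if $v\in A$, and $c_v=\infty$ otherwise. Here $M$ is any integer larger than the sum of the categorical capacities.

A set $C$ *separates* $A$ from $B$ if it meets every path from $A$ to $B$, including one-vertex paths. It may contain vertices of $A$ and $B$. Put
$$c(C)=\sum_{v\in C}c_v,\qquad \kappa(A,B)=\min\{c(C): C\text{ separates }A\text{ from }B\}.$$
The minimum is finite, since $C=A$ is allowed. Comparisons between cuts do not depend on the choice of $M$.

**Definition 1 (Spanning Set).** $W$ is a spanning set for $(A,H)$ if
$$\kappa(A,W\cup H)=\kappa(A,W). \tag{2}$$

If $W$ separates $A$ from $H$, then every set that separates $A$ from $W$ also separates $A$ from $H$. Hence separating sets are spanning. The two notions coincide when $W\subseteq A$, so the gain comes from measured covariates that do not drive selection.

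**Example.** Let all variables be binary. Ten sampling variables and one heterogeneity variable are each adjacent to $u_1$ and $u_2$. The population survey offers only $w_1$ and $w_3$, which are adjacent to $u_1$, and $w_2$, which is adjacent to $u_2$. There are no other edges.

No subset of $\{w_1,w_2,w_3\}$ is separating. The set $\{w_1,w_2\}$ is spanning, since both sides of (2) equal 2. Completeness is impossible here, because four cells cannot determine a weight on $2^{10}$ cells. The set $\{w_1,w_3\}$ has the same size but is not spanning: the two sides of (2) are 2 and 1.

## 4 Identification and Estimation with Spanning Sets

We maintain Assumptions 1–3 in this section. Proofs are in the supplementary material.

### 4.1 Identification with a Known Sampling Set

**Setting 1 (Known Sampling Set).** The set $A$ is known, and $X$ is measured in the experiment.

**Theorem 1 (Characterization of Identifying Sets).** In Setting 1, under Model 1 or Model 2, fix any effect function $\eta$ and let $H$ be its heterogeneity set.

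(a) $W$ identifies the PATE at every distribution in the model if and only if $W$ separates $A$ from $H$.

(b) If $W$ is spanning, then at a generic distribution $W$ identifies the PATE, simultaneously for all effect functions of $X_H$. If all variables are categorical, a bridge exists.

(c) If $W$ is not spanning, then at a generic distribution $W$ does not identify the PATE.

Part (a) shows that graphical separation cannot be weakened if every distribution must be covered. Parts (b) and (c) settle all the cases in which no separating set is available. Part (c) holds for each effect function, so no special form of heterogeneity rescues a set that is not spanning.

Intuitively, $\kappa(A,W)$ measures how much of a shift in $X_A$ reaches $X_W$. Equation (2) says that also observing $X_H$ would reveal nothing more about that shift.

**Remark 1.** A set that is spanning for a superset of $H$ is spanning for $H$. Researchers without a heterogeneity set can therefore use the neighbors of the outcome in a graph that includes $Y$.

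### 4.2 Identification with an Unknown Sampling Set

**Setting 2 (Unknown Sampling Set).** Model 1 holds with categorical variables, all measured in the experiment. The researcher knows only that the sampling set belongs to a family $\mathcal A$.

Identification must now hold across all admissible weights based on any member of $\mathcal A$. We parametrize the true weight, up to normalization, by a positive vector $r$ indexed by the values of $X_A$.

**Theorem 2 (Identification without Knowing the Sampling Set).** In Setting 2, let $A\in\mathcal A$ be the true sampling set. The following are equivalent.

(i) For almost every $(\theta,r)$, the PATE is identified for all effect functions of $X_H$.

(ii) Every $B\in\mathcal A$ satisfies
$$\kappa(A\cup B,W)>\kappa(B,W)\qquad\text{or}\qquad \kappa(A\cup B,W\cup H)=\kappa(A\cup B,W). \tag{3}$$

Under the first alternative, the population data refute the candidate $B$. Under the second, $B$ cannot lead to a different answer.

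**Corollary 1 (One Additional Covariate).** In Setting 2, suppose that all covariates have $k$ levels and that $G$ stays connected after any $s$ vertices are deleted. Let $\mathcal A$ consist of all sets of size at most $s$. If $|W|\ge s+1$, then (i) holds for every $A\in\mathcal A$ and every $H$. If $|W|\le s$, then (i) fails unless $W$ contains $A$ or $H$.

### 4.3 Identification with an Unmeasured Sampling Set

**Setting 3 (Unmeasured Variables).** Let $V=O\cup U$ be a partition with $W\subseteq O$. The variables in $O$ are categorical, satisfy Assumption 3, and are measured in the experiment. Those in $U$ are never measured and have finite state spaces of unspecified size. The law of $X$ is a product of nonnegative factors indexed by $\mathcal F$, and the law of $X_O$ is positive. The sets $A$ and $H$ are known and may meet $U$, and $\eta$ is an unknown function of $X_H$.

We use the usual projection onto measured variables. For each connected component $K$ of the subgraph on $U$, let $\partial K\subseteq O$ be its set of neighbors. Form a graph $G^*$ on $O$ by making each $\partial K$ a clique. Let $\mathcal F^*$ consist of the members of $\mathcal F$ inside $O$ and the nonempty subsets of each $\partial K$. Put
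$$A^*=(A\cap O)\cup\bigcup_{K\cap A\ne\varnothing}\partial K,$$
and define $H^*$ in the same way.

**Theorem 3 (Identification with Unmeasured Variables).** In Setting 3, the possible laws of $X_O$ are exactly those of Model 1 for $(G^*,\mathcal F^*)$.

(a) Suppose no component $K$ meets both $A$ and $H$. Then the PATE is identified if and only if it is identified in Setting 1 with sampling set $A^*$ and effect function $\eta^*=\mathbb E[\eta\mid X_O]$. In particular, it is generically identified for all effect functions if and only if $W$ is spanning for $(A^*,H^*)$ in $G^*$.

(b) Suppose some component meets both, and $Y(1)$ is nondegenerate given each value of $X_O$. Then the PATE is never identified.

Table 1 compares these results with the separating set approach.

| Approach | Sampling set | Condition on $W$ | Conclusion |
|---|---|---|---|
| Egami and Hartman | Known, measured in experiment | Separating | Sufficient |
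| Theorem 1 | Known, measured in experiment | Spanning | Generically necessary and sufficient |
| Theorem 2 | Unknown member of a family | Condition (3) | Generically necessary and sufficient |
| Theorem 3(a) | Known, possibly unmeasured | Spanning in $G^*$ | Generically necessary and sufficient |

*Table 1: Conditions for identifying the PATE.*

### 4.4 Covariate Selection and Estimation

Condition (2) takes two maximum-flow computations. Identification is preserved when covariates are added, so by Theorem 1 every superset of a spanning set is spanning.

To respect constraints on population data, start from all covariates that can be measured there. If this set is not spanning, then generically no feasible set identifies the PATE. If it is spanning, delete covariates one at a time as long as (2) holds. This yields an inclusion-minimal spanning set in polynomial time.

For categorical covariates, estimation is direct. Define
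$$\Gamma_{a,w}=P(X_A=a,X_W=w),\qquad q_w=Q(X_W=w),\qquad t_a=\mathbb E\Big[1\{X_A=a\}\frac{(T-e)Y}{e(1-e)}\Big].$$
For a spanning set and generic $\theta$, the matrix $\Gamma$ has rank $k^{\kappa(A,W)}$ (Lemma 3). The vector $\psi=\Gamma^+t$ is then a bridge, where $\Gamma^+$ is the pseudoinverse, and so
$$\tau=q^\top\Gamma^+t.$$

Replace each quantity by its sample version, truncating the singular value decomposition of $\hat\Gamma$ at this rank. The resulting map is smooth near the truth. With independent random samples of proportional sizes and finite outcome variances, the delta method gives root-$n$ consistency and asymptotic normality. This guarantee is pointwise, and the variance can be large near the exceptional distributions.

## 5 Scope of the Criterion

One might hope that Theorem 1 extends to arbitrary numbers of levels, with capacities $\log k_v$. One might also hope for a version for the parametric mixed model of Gaussian and discrete variables that Egami and Hartman fit. Both extensions are false.

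**Theorem 4 (Limits of Graphical Criteria).**

(a) Let $p,q\ge2$ be integers that are not powers of a common integer. There is a graph whose variables have $p$ or $q$ levels, with a set $W$ that is spanning for capacities $\log k_v$, such that at no distribution does $W$ identify the PATE for all effect functions of $X_H$.

(b) Let $a,w\in\mathbb R$ and $u\in\{0,1\}$ have density proportional to
$$\exp\{-a^2/2-w^2/2+\rho aw+u(sa+bw+c)\},\qquad 0<|\rho|<1,\quad b\neq0.$$
Let $a$ be the sampling variable, let $\eta=a$, and measure only $w$ in the population. The PATE is identified if $s\rho/b>-1$ and is not identified if $s\rho/b<-1$.

Part (a) adapts known rank deficiencies of tensor networks (Cui et al., 2016; Gesmundo, Lysikov and Steffan, 2024). In part (b), the density is the general mixed model on a triangle, up to affine changes of $a$ and $w$. Identification holds on one open set of parameters and fails on another. Thus *no* criterion based on the graph and the variable types decides generic identification in that model.

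A sufficient condition survives for any numbers of levels.

**Result 2 (Arbitrary Numbers of Levels).** In Setting 1, let Model 1 hold with categorical variables, without Assumption 3. Suppose $C$ separates $A$ from $W\cup H$. Suppose also that there are vertex-disjoint paths to $W$, one from each $v\in C$, such that every variable on the path from $v$ has at least $k_v$ levels. Then $W$ generically identifies the PATE.

## 6 Concluding Remarks

Separating sets are exactly the sets that identify the PATE at every distribution compatible with a Markov random field. Spanning sets are exactly those that do so generically. When no separating set can be measured, two flow computations therefore tell researchers whether the covariates at hand can still suffice.

Our results have limits. They take the graph as given. For nonparametric continuous covariates, genericity is topological and we give no convergence rate. For arbitrary numbers of levels, we provide only a sufficient graphical condition. Inference that remains valid near the exceptional distributions is a natural next step.

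---

# Supplementary Material

We repeatedly use the global Markov property: if $C$ separates $A$ from $B$, then $X_A\perp\!\!\!\perp X_B\mid X_C$ (Lauritzen, 1996).

## SM-1 Preliminary Lemmas

A family of paths, with repetitions allowed, is *feasible* if each vertex $v$ lies on at most $c_v$ of them.

**Lemma 1 (Flows).** There is a feasible family of $\kappa(A,B)$ paths from $A$ to $B$. If $\kappa(A,B\cup H)>\kappa(A,B)$, there is a feasible family consisting of $\kappa(A,B)$ paths from $A$ to $B$ and one path from $A$ to $H$.

*Proof.* Split each vertex $v$ into an arc of capacity $c_v$. Use arcs of infinite capacity for both directions of each edge, from a source to $A$, and from $B$ to a sink. The integral max-flow min-cut theorem (Ford and Fulkerson, 1962) gives the first claim.

Now add arcs from $H$ to the sink. Under the stated inequality, a maximum flow of the old network has an augmenting path, which must end with a new arc. Augment by one unit. This leaves the flow on the old sink arcs unchanged, and decomposing the flow into paths gives the second claim. ∎

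In Model 1, a *cell* is a single level of a categorical variable, or an interval of positive length for a continuous one.

**Lemma 2 (Routing).** Let $\pi_1,\dots,\pi_L$ be paths, and let each $\pi_j$ carry a digit $s_j\in\{0,\dots,m_j-1\}$. Give each vertex $v$ disjoint cells, labelled by the values of $(s_j:v\in\pi_j)$. A vertex on no path gets one cell. Draw the digits independently and uniformly. Given the digits, draw the $X_v$ independently and uniformly from the corresponding cells.

The resulting density $p^\circ$ is a bounded almost-everywhere limit of functions $\exp\sum_F\theta_F$ in which $\theta_F=0$ unless $F$ is a vertex or an edge of one of the paths.

*Proof.* Let the factor at $v$ be the reciprocal of a cell's measure on each of its cells, and zero elsewhere. Let the factor on an edge indicate that the labels of its endpoints agree for every path using that edge. Since each path is connected, the product of these factors is proportional to $p^\circ$. Each factor is a step function, hence a bounded almost-everywhere limit of positive continuous functions. ∎

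Unless stated otherwise, $m_j=k$. Cells can then be assigned to any feasible family, because a categorical variable needs at most $k^{c_v}=k_v$ of them.

**Lemma 3 (Rank).** In Model 1 with categorical variables, let $\Gamma(A,B)$ be the matrix of joint probabilities of $X_A$ and $X_B$. For almost every $\theta$, its rank is $k^{\kappa(A,B)}$.

*Proof.* Conditional independence given a minimum cut $C$ factors the matrix through the values of $X_C$. This gives the upper bound.

For the lower bound, route digits along $L=\kappa(A,B)$ feasible paths from $A$ to $B$. Both $X_A$ and $X_B$ determine all digits, so under $p^\circ$ the matrix has a nonzero minor of order $k^L$. Before normalization, this minor is a polynomial in the numbers $e^{\theta_F(x_F)}$. By Lemma 2 it is not the zero polynomial, so it is nonzero almost everywhere. ∎

## SM-2 Proof of Theorem 1 under Model 1

### Part (b), categorical variables

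The columns of $\Gamma(A,W)$ are sums of columns of $\Gamma(A,W\cup H)$. By (2) and Lemma 3, the two matrices generically have equal rank, and hence equal column spaces. For any $\eta(X_H)$, the vector $\big(\mathbb E[1\{X_A=a\}\eta]\big)_a$ lies in the column space of $\Gamma(A,W\cup H)$. It therefore equals $\Gamma(A,W)\psi$ for some $\psi$, which is a bridge.

### Part (b), general case

Fix a continuous $\eta(x_H)$ and put
$$d(\theta)=\inf_{\psi}\int\Big|\int(\eta-\psi)\,p_\theta\,d\mu_{V\setminus A}\Big|\,d\mu_A,$$
where $\psi$ ranges over bounded functions of $x_W$. If $\mathbb E[g\mid X_W]=0$, then $|\mathbb E[g\eta]|\le\|g\|_\infty d(\theta)$. So $d(\theta)=0$ implies (1). As $d$ is an infimum of continuous functions, each set $\{d<\epsilon\}$ is open. We show that it is dense.

Fix $\theta^0$ and $\delta>0$. Choose $n$ larger than the sum of the categorical capacities. Take it so large that, on each box of the grid of mesh $k^{-n}$, every $\theta^0_F$ varies by less than $\delta$ and $\eta$ varies by less than $\epsilon/2$.

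Divide each continuous variable in $A$ into $k^n$ equal intervals. Divide each other continuous variable into $k^{n'}$ equal intervals, where $n'=n(|A|+1)$. Potentials that are constant on the resulting boxes form a categorical model. Its capacities are those of Section 3.3 with $M=n$, except that $\infty$ is replaced by $n'>c(A)$. This replacement changes no minimum cut from $A$, so $W$ is spanning in the categorical model.

Let $\eta^1(x_H)$ be a step function on this grid within $\epsilon/2$ of $\eta$. By the categorical case, there are step potentials $\theta^1$ within $2\delta$ of $\theta^0$ at which $\eta^1$ has a step bridge $\psi$. For this $\psi$, the integral defining $d$ is at most $\epsilon/2$ at $\theta^1$.

Choose continuous $\theta^{(j)}$ within $2\delta$ of $\theta^0$ that converge to $\theta^1$ almost everywhere. Dominated convergence gives $d(\theta^{(j)})<\epsilon$ for large $j$. This proves density.

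Finally, intersect these dense open sets over $\epsilon=1,1/2,\dots$ and over a countable dense set of effect functions. Condition (1) is preserved under uniform limits of $\eta$, so it holds on the intersection for every continuous $\eta(x_H)$.

### Part (c)

*Step 1: Paths.* Let $C$ be a minimum cut between $A$ and $W$. Write $C=C_0\cup C_1$, where $C_0$ is categorical and $C_1$ is continuous. Since $c(C)<\infty$, we have $C_1\subseteq A$. Delete $C_1$ from the graph, and put $A'=A\setminus C_1$ and $H'=H\setminus C_1$. Let $\kappa'$ denote minimum cuts in the remaining graph.

If $D$ separates $A'$ from $C_0$ there, then $D\cup C_1$ separates $A$ from $C$ in $G$, and hence from $W$. If $D$ separates $A'$ from $C_0\cup H'$, then $D\cup C_1$ likewise separates $A$ from $W\cup H$. Since $W$ is not spanning,
$$\kappa'(A',C_0)=c(C_0)<\kappa'(A',C_0\cup H').$$

By Lemma 1, there is a feasible family with $L=c(C_0)$ paths from $A'$ to $C_0$ and one path $\pi_*$ from $A'$ to $H'$. Exactly $c_v$ of the first $L$ paths end at each $v\in C_0$, and no other path visits $v$. Stop $\pi_*$ at its first vertex $h$ in $H$.

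*Step 2: Cells.* Choose values $x^0,x^1$ of $X_H$ that differ only at $h$, with $\eta(x^0)\ne\eta(x^1)$. Fix a value $u_0$ of $X_{C_1}$ that agrees with $x^0$ on $C_1\cap H$. Route digits $s_1,\dots,s_L,s_*$ along the paths, with the following choices of cells.

- At each $v\in H'$, the all-zero label has a cell containing $x_v^0$.
- At $h$, the label with $s_*=1$ and all other digits zero has a cell containing $x_h^1$.
- The intervals are so short that, with $x_{C_1}=u_0$, the values of $\eta$ on the two resulting boxes are within $|\eta(x^0)-\eta(x^1)|/3$ of $\eta(x^0)$ and $\eta(x^1)$, respectively.

*Step 3: A nonzero determinant.* With $x_{C_1}=u$ fixed, define functions of $x_{A'}$ by
$$f_j=\int 1\{x_{C_0}=j\}\,e^{\sum_F\theta_F}\,d\mu_{V\setminus A},\qquad f_*=\int\eta\, e^{\sum_F\theta_F}\,d\mu_{V\setminus A},$$
where $j$ ranges over the values of $X_{C_0}$. Let $\Delta(\theta,u)$ be the Gram determinant of all the $f_j$ and $f_*$ in $L^2(\mu_{A'})$.

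Substitute the routing density $p^\circ$ for $e^{\sum\theta_F}$, and take $u=u_0$. Under $p^\circ$, the vector $X_{A'}$ determines all digits, and $X_{C_0}$ is in bijection with $(s_1,\dots,s_L)$. So the $f_j$ are nonzero and have disjoint supports.

On the support where $s_1=\dots=s_L=0$, the ratio $f_*/f_j$ is near $\eta(x^0)$ when $s_*=0$ and near $\eta(x^1)$ when $s_*=1$. Hence $f_*$ is not in the span of the $f_j$, and the determinant is positive. By Lemma 2 and dominated convergence, $\Delta(\theta,u_0)>0$ for some $\theta$ in the model.

The function $\Delta(\cdot,u_0)$ is continuous, and it is analytic along every line. It is therefore nonzero on a dense open set. With only categorical variables, it is nonzero almost everywhere.

*Step 4: An undetectable shift.* For such a $\theta$, we have $\Delta(\theta,u)>0$ on a compact neighborhood of $u_0$. For $u$ in this neighborhood, let $g(\cdot,u)$ be the residual of $f_*$ after projection on the $f_j$. Put $g=0$ for other $u$. (If $C_1$ is empty, there is no $u$ to vary.)

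Then $g$ is a bounded function of $x_A$. Orthogonality to the $f_j$ gives $\mathbb E[g\mid X_C]=0$. Since $C$ separates $A$ from $W$, also $\mathbb E[g\mid X_W]=0$. But $\mathbb E[g\eta]$ is a positive multiple of $\int g^2\,d\mu_A>0$. So (1) fails.

### Part (a)

If $W$ separates $A$ from $H$, then $\mathbb E[\eta\mid X_W]$ is a bridge.

Otherwise, take a path from some $a\in A$ to $H$ that avoids $W$, and stop it at its first vertex in $H$. Route one digit along it, with cells as in Step 2. Under the approximating densities of Lemma 2, variables off the path are independent of those on it, so $X_a\perp\!\!\!\perp X_W$.

Let $I_0$ and $I_1$ be the cells of $a$ for digits 0 and 1, and put
$$g=\frac{1\{X_a\in I_1\}}{P(X_a\in I_1)}-\frac{1\{X_a\in I_0\}}{P(X_a\in I_0)}.$$
Then $\mathbb E[g\mid X_W]=0$, while $\mathbb E[g\eta]\ne0$ for a close enough approximation. ∎

## SM-3 Proof of Theorem 1 under Model 2

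Let $\nu$ and $\Sigma$ be the mean and covariance matrix. We use the undirected case of the theorem of Sullivant, Talaska and Draisma (2010): for almost every precision matrix, the rank of $\Sigma_{AB}$ is the smallest size of a set separating $A$ from $B$.

**Part (b).** Regressing $X_B$ on $X_A$ gives
$$\mathbb E\big[g\,e^{it^\top X_B}\big]=z(t)\,\mathbb E\big[g\,e^{i(\Sigma_{AB}t)^\top\Sigma_{AA}^{-1}X_A}\big],\qquad z(t)\ne0.$$
So whether $\mathbb E[g\mid X_B]=0$ depends on $B$ only through the column space of $\Sigma_{AB}$. By (2), this space is generically the same for $W$ and $W\cup H$. This gives (1) for every $\eta(X_H)$.

**Part (c).** Let $N\subseteq\mathbb R^H$ be the subspace of directions along which $\eta$ is constant. It contains no coordinate vector.

Suppose that some $u\in\mathbb R^A$ satisfies
$$\Sigma_{WA}u=0,\qquad d:=\Sigma_{HA}u\notin N. \tag{4}$$
Then $Z=u^\top(X_A-\nu_A)$ is independent of $X_W$. Applying (1) to centered truncations of $Z$ would give $\mathbb E[Z\eta]=0$.

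On the other hand, $\mathbb E[Z\eta]=d^\top\nabla F(\nu_H)$, where $F$ is the convolution of $\eta$ with the centered normal density of covariance $\Sigma_{HH}$. This function of $\nu_H$ is analytic. It is not identically zero, because Gaussian convolution is injective on functions of polynomial growth and $d\notin N$. So (4) implies that identification fails for almost every $\nu$.

If $W$ is not spanning, the rank formula generically gives a $u$ with $\Sigma_{WA}u=0$ and $d\ne0$. Rescaling $X$ by a positive diagonal matrix $D$ preserves the model and its null sets. Replacing $u$ by $D_A^{-1}u$ then preserves the first condition in (4) and changes $d$ to $D_Hd$. Since $N$ contains no coordinate vector, $D_Hd\notin N$ for almost every $D$. By Fubini's theorem, (4) is solvable for almost every precision matrix.

**Part (a).** Sufficiency is as before. For necessity, take a path from $a\in A$ to $H$ that avoids $W$, stopped at its first vertex $h\in H$. Let the precision matrix be the identity minus a small positive multiple of the adjacency matrix of this path. With $u$ the coordinate vector of $a$, we have $\Sigma_{WA}u=0$, and $d$ is a positive multiple of the coordinate vector of $h$. So (4) holds. ∎

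## SM-4 Proof of Theorem 2 and Corollary 1

Let $L_B^D$ be the row space of $\Gamma(B,D)$. It consists of the vectors $\big(\mathbb E[f(X_B)1\{X_D=x\}]\big)_x$. Apply Theorem 1(b) and (c) with $D$ as the sampling set, $B$ as the measured set and $A$ as the heterogeneity set. For almost every $\theta$, this gives
$$L_A^D\subseteq L_B^D\iff\kappa(A\cup B,D)=\kappa(B,D). \tag{5}$$

**(ii) implies (i).** Suppose $B$ satisfies the first alternative in (3). By (5), the vectors $r$ whose induced law of $X_W$ lies in $L_B^W$ belong to a proper subspace. So for almost every $r$, no weight based on $B$ fits the population data.

Suppose instead that $B$ satisfies the second alternative. Weights based on $A$ or on $B$ are both admissible for $A\cup B$. By Theorem 1(b), two such weights that fit the data give the same PATE. There are finitely many candidates $B$, so (i) follows.

**(i) implies (ii).** Suppose that
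$$\kappa(B,W)=\kappa(A\cup B,W)<\kappa(A\cup B,W\cup H). \tag{6}$$
Let $\mathcal N_\theta$ be the space of pairs $(f(X_A),f'(X_B))$ with $\mathbb E[f-f'\mid X_W]=0$. By (5), for almost every $\theta$, every $f$ occurs in some pair.

For almost every $\theta$, some pair has $\mathbb E[f-f'\mid X_{W\cup H}]\ne0$. Otherwise (5) would give $\kappa(A\cup B,W\cup H)=\kappa(B,W\cup H)$. The pairs with $f=0$, together with Lemma 3, would give $\kappa(B,W\cup H)=\kappa(B,W)$. These two equalities contradict (6).

Now multiply $p_\theta$ by $\phi(x_W)=\prod_{w\in W}\phi_w(x_w)$, with positive $\phi_w$. This translates $\theta$ within the model and leaves $\mathcal N_\theta$ unchanged. For the pair just found and some $x$,
$$\mathbb E_\theta\big[(f-f')\,\phi(X_W)\,1\{X_H=x\}\big]$$
is a nonzero polynomial in the values of the $\phi_w$. By Fubini's theorem, for almost every $\theta$ some pair in $\mathcal N_\theta$ has $\mathbb E[f-f'\mid X_H]\ne0$.

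Subtracting the common mean, we may restrict attention to the subspace of mean-zero pairs. The sufficiently small pairs with $\mathbb E[f-f'\mid X_H]\ne0$ form a nonempty open subset of it. For each of them, $1+f$ and $1+f'$ are admissible weights that give the same law of $X_W$ and different laws of $X_H$.

Projection on $f$ is a surjective linear map, hence open. So for almost every $\theta$, identification fails on a nonempty open set of $r$, and (i) is false. All the exceptional sets in this proof are semialgebraic in $(e^\theta,r)$, hence measurable. ∎

**Proof of Corollary 1.** Suppose $|W|\ge s+1$. Connectivity gives $\kappa(D,W)\ge\min(|D|,s+1)$ for every $D$. If $A\not\subseteq B$, then $\kappa(A\cup B,W)\ge|B|+1>\kappa(B,W)$. If $A\subseteq B$, both sides of the second alternative in (3) equal $|B|$.

Suppose $|W|\le s$. Then $B=W$ is a candidate, and it violates the first alternative. The second holds only if $W$ separates $A$ from $H$. Since deleting $W$ leaves a connected graph, this requires $A\subseteq W$ or $H\subseteq W$. ∎

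## SM-5 Proof of Theorem 3

Every clique that meets $U$ lies in $K\cup\partial K$ for a single component $K$. Summing out $X_K$ therefore leaves a factor on $\partial K$. All the resulting factors are positive because the law of $X_O$ is positive. So that law belongs to Model 1 for $(G^*,\mathcal F^*)$.

Conversely, take any law in that model, and let each $X_u$, for $u\in K$, be a copy of $X_{\partial K}$. Edge indicators enforce this, since $K$ is connected and each vertex of $\partial K$ has a neighbor in $K$. A vertex factor in $K$ supplies the potential on $\partial K$. Call this the *copy construction*.

Given $X_O$, the blocks $X_K$ are independent, and the law of each depends only on $X_{\partial K}$. So $r^*=\mathbb E[r\mid X_O]$ is an admissible function of $X_{A^*}$, and $\eta^*$ is a function of $X_{H^*}$. In the copy construction, $X_{A^*}$ is a function of $X_A$ and $X_{H^*}$ is a function of $X_H$. Hence every such pair $(r^*,\eta^*)$ can occur.

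**Part (a).** Here $X_A\perp\!\!\!\perp X_H\mid X_O$, so $\tau=\mathbb E[r^*\eta^*]$. The population data depend on $r$ only through $r^*$. The two problems therefore have the same set of PATE values compatible with the data. The last claim follows from Theorem 1.

**Part (b).** Reproduce the data by the copy construction, with $Y(1)$ and $Y(0)$ independent given $X_O$. Choose a bounded $\phi(X_O,Y(1))$ with
$$\mathbb E[\phi\mid X_O]=0,\qquad \mathbb E[\phi\, Y(1)\mid X_O]=1,$$
which is possible by nondegeneracy.

Append one fair sign $\xi$, independent of $X_O$, to all variables of a component that meets both $A$ and $H$. Given $(X_O,\xi)$, reweight the law of $Y(1)$ by $1+\delta\xi\phi$. Use the sampling weight $r^*(1+\epsilon\xi)$.

For small $\delta$ and $\epsilon$, this is a valid model with effect function $\eta^*+\delta\xi$. Neither the experimental data nor the population data change, but $\tau=\mathbb E[r^*\eta^*]+\epsilon\delta$. ∎

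## SM-6 Proofs for Section 5

### Theorem 4(a)

Since $\log p/\log q$ is irrational, there are nonempty products $n_1,n_2$ of factors $p$ and $q$ with
$$p-1/p<n_2/n_1<p.$$
Take groups of variables $A_1,W_1,A_2,W_2$ with $n_1,n_2,n_2,n_1$ joint levels, respectively, and a variable $z$ with $p$ levels. Let $G$ be the union of the cliques $A_1\cup W_1\cup\{z\}$ and $A_2\cup W_2\cup\{z\}$. Put $H=A=A_1\cup A_2$ and $W=W_1\cup W_2$.

A cut between $A$ and $W$ contains $A_1$ or $W_1$, and it contains $A_2$ or $W_2$. If it contains neither $A$ nor $W$, it also contains $z$, so its capacity is at least $\log(pn_1^2)>\log(n_1n_2)$. Hence $\kappa(A,W)=\log(n_1n_2)=\kappa(A,W\cup H)$, and $W$ is spanning.

For any law in the model, the map sending $g(x_A)$ to $\big(\mathbb E[g\,1\{X_W=w\}]\big)_w$ has the form $\sum_{z=1}^pR_z\otimes S_z$. Here $R_z:\mathbb R^{n_1}\to\mathbb R^{n_2}$ and $S_z:\mathbb R^{n_2}\to\mathbb R^{n_1}$.

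Since $n_2<pn_1$, there are vectors $v_z$, not all zero, with $\sum_zR_zv_z=0$. Let their span $E$ have dimension $\ell$, so that $1\le\ell\le p$. Then $\sum_zR_zE$ has dimension at most $p\ell-1$. So $E\otimes\mathbb R^{n_2}$ is mapped into a space of dimension at most
$$(p\ell-1)n_1\le\ell(p-1/p)n_1<\ell n_2.$$
Thus some $g\ne0$ has $\mathbb E[g\mid X_W]=0$, and (1) fails for $\eta=g$. ∎

### Theorem 4(b)

Put $\beta=b/\rho$ and $\gamma(a)=g(a)e^{-a^2/2}$. Summing over $u$, we find that $\mathbb E[g\mid w]=0$ if and only if
$$\int\gamma(a)\big\{e^{\rho wa}+e^{sa+c}e^{\rho w(a+\beta)}\big\}\,da=0\quad\text{for all }w.$$
By uniqueness of Laplace transforms, this is equivalent to
$$\gamma(a+\beta)=-e^{sa+c}\gamma(a)\quad\text{almost everywhere}. \tag{7}$$
Iterating gives, for all $n\in\mathbb Z$,
$$\gamma(a+n\beta)=(-1)^ne^{n(sa+c)+s\beta n(n-1)/2}\gamma(a).$$
Therefore, uniformly for $a$ in $I=[0,|\beta|)$,
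$$|g(a+n\beta)|=|g(a)|\exp\{\beta^2(1+s/\beta)n^2/2+O(|n|)\}.$$

If $s/\beta>-1$, a bounded $g$ must vanish almost everywhere, so (1) holds.

If $s/\beta<-1$, every bounded function on $I$ extends to a bounded solution $g$. Integrate out $w$ and $u$, and use (7). Up to a positive constant, $\mathbb E[g\,a]$ equals
$$\int a\,\gamma(a)\big\{e^{\rho^2a^2/2}+e^{sa+c+\rho^2(a+\beta)^2/2}\big\}\,da
=\beta\int\gamma(a)e^{\rho^2a^2/2}\,da
=\beta\int_I\gamma(a)e^{\rho^2a^2/2}\,\Theta(a)\,da,$$
where
$$\Theta(a)=\sum_{n\in\mathbb Z}(-1)^n\exp\{n(s+\rho^2\beta)a+nc+s\beta n(n-1)/2+\rho^2\beta^2n^2/2\}.$$

Since $s/\beta+\rho^2<0$, this is a Laurent series in the nonconstant quantity $e^{(s+\rho^2\beta)a}$ that converges on $\mathbb C\setminus\{0\}$. Its coefficients are nonzero, so $\Theta$ does not vanish identically on $I$. Taking $\gamma=\Theta$ on $I$ gives $\mathbb E[g\,a]\ne0$, and (1) fails. ∎

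### Result 2

Apply Lemma 2, letting the path from $v\in C$ carry a digit with $k_v$ values. As in Lemma 3, the matrix $\Gamma(C,W)$ generically has full row rank.

Suppose $\mathbb E[g(X_A)\mid X_W]=0$. Separation gives $\mathbb E\big[\mathbb E[g\mid X_C]\mid X_W\big]=0$, so full row rank gives $\mathbb E[g\mid X_C]=0$. Separation again gives $\mathbb E[g\mid X_H]=0$, which proves (1). ∎
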